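\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\1{\mathbf{1}}

\title{Transferring arbitrary estimators from independent samples\\ to Markov chains and regenerative sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rates for estimating the stationary density of a Markov chain are usually shown to equal the i.i.d.\ rates one model at a time. We prove a comparison valid for all models and all estimators. Consider a regenerative sequence whose regeneration times have scale $\tau$ and a moment of order greater than four, and whose dependence multiplies the asymptotic variance of sample means by at most $\kappa$. Every bounded Hilbert-valued estimator based on $n$ independent observations can be converted into an estimator based on $O((\tau+\kappa)n)$ observations of the sequence, with at most twice the risk plus a polynomially small remainder. The bound holds at each stationary law, so adaptive rates and oracle inequalities carry over without logarithmic loss. It follows from an analogue of Hoeffding's variance bound for $U$-statistics whose order may be proportional to the sample size. We also treat $L^q$ risks, unknown $\tau$ and $\kappa$, and the transition density. The factor $\tau+\kappa$ is optimal, and the result cannot be obtained by simulating an independent sample.
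\end{abstract}

\section{Introduction}

Much of the literature on density estimation from dependent data shows that a rate known for independent observations survives. Tribouley and Viennet \cite{TV} prove this for wavelet estimators under absolute regularity. Cl\'emen\c con \cite{Cl} treats Markov chains, with a logarithmic loss in the adaptive case. Comte and Merlev\`ede \cite{CM} study penalized projection estimators for mixing processes. Lacour \cite{La}, whose paper is our starting point, studies them for geometrically ergodic chains through the Nummelin splitting. She obtains the i.i.d.\ rates over Besov balls, with a penalty that involves unknown constants of the chain. Lerasle \cite{Le} constructs data-driven penalties by block resampling. Sart \cite{Sa} and Lecestre \cite{Lec} adapt estimators based on robust tests, and Skorski \cite{Sk} obtains a logarithm-free rate for the Markovian missing mass. Each of these works analyses a particular procedure anew under dependence.

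The general tool for avoiding a new analysis is coupling \cite{Be,Yu}: one keeps observations so far apart that they can be replaced by independent ones. The spacing must then grow with the sample size, logarithmically under geometric mixing and polynomially under polynomial mixing. Coupling therefore does not explain why the rates agree. It leaves open whether some model, or some estimator, must really pay more.

We show that none does, provided that sample means do not. Let $\varphi$ be any bounded Hilbert-valued statistic of $n$ independent observations with law $\mu$. From $k\ge n$ independent observations, the $U$-statistic with kernel $\varphi$ estimates $\E\varphi$ with mean squared error at most $(n/k)\Var\,\varphi$ \cite{Ho}. Theorem \ref{main} attains the same bound, up to a remainder, from $C(\tau+\kappa)k$ dependent observations. The constant does not depend on $n$ or $\varphi$. For $n=1$ this is essentially the definition of $\kappa$. For $k=n$ it transfers the risk of an arbitrary estimator. The results on dependent $U$-statistics that we know, such as \cite{Yo,BC}, concern kernels of fixed order.

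The difficulty is that the regeneration times are hidden, while a single dependent pair among its arguments may ruin $\varphi$. For each candidate set of regeneration times we average $\varphi$ over subsamples, with \emph{signed} weights. We then select a candidate whose value is stable when further regeneration times are erased. Several ingredients have precedents. On a union of cliques, our weights are those of Shearer's measure \cite{Sh}, used here outside its range of positivity. The selection rule is in the spirit of resilience in robust statistics \cite{SCV}. Subsampling is used against adaptive corruption in \cite{BV}. A gain of the square root of a binomial coefficient, due to symmetry, is central in \cite{HN}. We do not use the theorems of these four papers.

Section 2 gives the assumptions and examples. Section 3 contains the construction, the main theorem and its consequences for the stationary density. Section 4 deals with the transition density, and Section 5 with optimality. All proofs are in Section 6.

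\section{The framework}

\subsection{Assumptions on the process}

We observe $X_1,\dots,X_N$, with values in a standard Borel space $E$. A number $r>4$ is fixed, and $C_r$ denotes constants that depend only on $r$.

\begin{enumerate}
\item[A1.] The sequence is regenerative. After an initial segment of random length $D\ge0$, it is a concatenation of i.i.d.\ blocks, independent of that segment. A generic block is written $(\xi_1,\dots,\xi_\ell)$, where $\ell\ge1$ and $\E\ell<\infty$. The stationary law $\mu$ is given by
$\mu(h)=\E\sum_{j\le \ell}h(\xi_j)/\E\ell$.
\item[A2.] $\E\ell^r\le\tau^{r-1}\E\ell$ and $\E D^{r-1}\le\tau^{r-1}$.
\item[A3.] For every bounded measurable $h:E\to\mathbb R$,
\[
\sigma^2(h):=\frac1{\E\ell}\,\E\Big(\sum_{j\le\ell}[h(\xi_j)-\mu(h)]\Big)^2\le\kappa\,\Var_\mu(h).
\]
\end{enumerate}

The block boundaries are not observed. The quantity $\sigma^2(h)$ is the variance in the central limit theorem for $N^{-1/2}\sum_{t\le N}[h(X_t)-\mu(h)]$, so $\kappa$ bounds the integrated autocorrelation times. For the stationary version of the sequence, $\P(D=d)=\P(\ell\ge d)/\E\ell$ for $d\ge1$, and the second half of A2 follows from the first. No transition density is assumed to exist. The assumptions pass to functions of the sequence, hence to hidden Markov models.

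\subsection{Examples of chains}

We say that a transition kernel $P$ with invariant law $\mu$ satisfies the minorization condition if $P(x,\cdot)\ge w(x)\nu(\cdot)$ for a probability $\nu$ and a function $0\le w\le1$ with $\mu(w)>0$. This is the condition used in \cite{La}. For an irreducible positive recurrent chain started from $\mu$, it gives A1.

\begin{prop}\label{chains}
\begin{enumerate}
\item[(a)] Consider a stationary irreducible positive recurrent chain satisfying the minorization condition. If A3 holds and $\E\ell^2\le\tau_0\E\ell$, then A2 holds for every integer $r>4$, with $\tau=4r(\tau_0+\kappa)$.
\item[(b)] The constants $\tau_0$ and $\kappa$ in (a) are finite if the chain is geometrically ergodic and $\rho$-mixing. This includes all reversible geometrically ergodic chains.
\item[(c)] If $\sup_{x,A}|P^t(x,A)-\mu(A)|\le1/4$, then $(X_{2tj})_{j\ge1}$ satisfies A1--A3 for every $r$ and every initial law, with $\tau\le C_r$ and $\kappa\le7$.
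\end{enumerate}
\end{prop}

Part (b) covers the Gaussian autoregressive, radial Ornstein--Uhlenbeck and Cox--Ingersoll--Ross chains simulated in \cite{La}, none of which is uniformly ergodic. Part (c) covers the ARCH chain simulated there.

Outside the Markov case, the mixing may be only polynomial. For instance, suppose that $\E\ell^r<\infty$ and that each $\xi_j$ has law $\mu$ given $\ell$. Then A3 holds with $\kappa=\E\ell^2/\E\ell$, whatever the dependence within blocks.

\subsection{Assumptions on the estimator}

Let $H$ be a separable Hilbert space, and let $\varphi:E^n\to H$ be measurable with $\|\varphi\|\le\Delta$. Nothing else is required. If the target has norm at most $\Delta$, projecting an estimator on the ball of radius $\Delta$ can only reduce its risk. For $Y_1,\dots,Y_n$ independent with law $\mu$, put
\[
F=\E\varphi(Y_1,\dots,Y_n),\qquad \Var\,\varphi=\E\|\varphi(Y_1,\dots,Y_n)-F\|^2 .
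\]
Expectations involving $\varphi$ alone always refer to this independent sample.

\section{Estimation of the stationary density}

\subsection{Construction}

Choose an integer $k\ge n$, and set $p=2^{-27}$ and $m=2^{41}k$. No attempt is made to optimize the constants. For a family of at least $2^{12}k$ points, let $\bar\varphi$ be the average of $\varphi$ over all ordered $n$-tuples with distinct indices. For a smaller family, let $\bar\varphi=0$.

\medskip\noindent\emph{First step: thinning.} Retain each observation independently with probability $\rho=8m/N$, and call the retained ones $Z_1,Z_2,\dots$. If $\rho>1$, or if fewer than $4m$ are retained, the estimator is $0$.

\medskip\noindent\emph{Second step: signed averages.} A \emph{window} is an integer interval $(t_0,t_1]$ with $m<t_0\le2m$ and $3m<t_1\le4m$. There are $m^2$ windows. Fix one. A set $J\subset\{t_0+1,\dots,t_1-1\}$ is read as a set of \emph{links}: $t\in J$ joins $t$ to $t+1$. It divides the window into a family $\mathcal I(J)$ of intervals. Define
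\begin{equation}\label{Phi}
\Phi_J=\sum_{S}\ p^{|S|}\prod_{I\in\mathcal I(J):\,I\cap S=\emptyset}(1-p|I|)\ \ \bar\varphi\big((Z_t)_{t\in S}\big),
\end{equation}
where $S$ ranges over the subsets of the window having at most one point in each $I\in\mathcal I(J)$. The weights sum to one, and each point is included with total weight exactly $p$. Some weights are negative when an interval is longer than $1/p$.

\medskip\noindent\emph{Third step: choice of the links.} Call a finite set $J\subset\mathbb N$ \emph{admissible} if $\mathbb N$ can be partitioned into finite intervals, called cells, such that
\begin{equation}\label{adm}
|J\cap I|\le|I|/4\ \text{ for each cell }I,\qquad \sum_I|J\cap I|^4\le m/10 .
\end{equation}
Subsets of admissible sets are admissible. With $J$ and $J'$ ranging over the admissible link sets of the window, put
\[
R(J)=\max_{J'}\|\Phi_{J\cup J'}-\Phi_J\|,\qquad \hat J\in\arg\min_J R(J).
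\]
The estimate attached to the window is $\Phi_{\hat J}$. Ties are always broken by a fixed rule.

\medskip\noindent\emph{Fourth step: a median.} Among the $m^2$ window estimates, take the one that is the centre of the smallest closed ball containing more than half of them. This is the metric median of \cite{NY}. Project it on the ball of radius $\Delta$, and average over the random thinning. The result is denoted by $\hat F$. It depends only on $\varphi$, $\Delta$, $k$ and the observations.

\subsection{The risk bound}

\begin{thm}\label{main}
Assume A1--A3. If $k\ge n$ and $N\ge C_r(\tau+\kappa)k$, then
\[
\E\|\hat F-F\|^2\le\frac nk\,\Var\,\varphi+C_r\Delta^2k^{1-r/4}.
\]
In particular, for $k=n$ and every $\theta\in H$,
\begin{equation}\label{transfer}
\E\|\hat F-\theta\|^2\le2\,\E\|\varphi-\theta\|^2+C_r\Delta^2n^{1-r/4}.
\end{equation}
\end{thm}

The remainder is $O(1/n)$ when $r=8$. For the chains of Proposition \ref{chains}, its exponent can be made as large as desired.

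Suppose that $\mu$ has a density $f$. Taking $H=L^2$ and $\theta=f$ gives the integrated quadratic risk, and $\theta=\sqrt f$ gives the Hellinger risk. Taking $H=\mathbb R$ covers bounded functionals of $f$, however irregular. Inequality \eqref{transfer} holds for each $\mu$ separately, with the same estimator. Any adaptive rate or oracle inequality for $\varphi$ is therefore inherited by $\hat F$.

The conclusion extends to other losses.

\begin{cor}\label{Lq}
Assume A1--A3 and $N\ge C_r(\tau+\kappa)n$. Let $\varphi$ be a jointly measurable estimator of a function $f$ on $[0,1]^d$, with $|\varphi|\le\Delta$ and $|f|\le\Delta$ pointwise. There is an estimator $\hat f$, built from $\varphi$, $\Delta$ and $X_1,\dots,X_N$, such that for all $1\le q<\infty$,
\[
\E\|\hat f-f\|_q^q\le8\,\E\|\varphi-f\|_q^q+C_r(2\Delta)^qn^{1-r/4}.
\]
\end{cor}

\subsection{Adaptation to the dependence}

Choosing $n$ in \eqref{transfer} requires a bound on $\tau+\kappa$. For the quadratic risk this can be avoided by linear aggregation, as in \cite{RT}.

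Let $H$ be the $L^2$ space of a $\sigma$-finite measure on $E$. Let $(\varphi_n)$ be any sequence of density estimators with $\|\varphi_n\|\le\Delta$, and take $N=3N'$. For each power of two $n\le N'$, apply the construction to $\varphi_n$ and $X_1,\dots,X_{N'}$, with $k=n$. Let $(e_i)$ be an orthonormal basis of the span of the resulting estimators. Define $\tilde f$ as the projection on the ball of radius $\Delta$ of
\[
\sum_i\Big(\frac1{N'}\sum_{2N'<t\le3N'}e_i(X_t)\Big)e_i .
\]

\begin{thm}\label{adapt}
Assume A1--A3, and that $\mu$ has a bounded density $f$ with $\|f\|\le\Delta$. For every power of two $n\le N/(C_r(\tau+\kappa))$,
\[
\E\|\tilde f-f\|^2\le2\,\E\|\varphi_n-f\|^2+C_r\Big((\tau+\kappa)\|f\|_\infty\frac{\log N}N+\Delta^2n^{1-r/4}\Big).
\]
\end{thm}

No constant of the process enters $\tilde f$. Suppose that $r\ge8$, and that $(\varphi_n)$ attains the rate $n^{-\beta}$, $\beta<1$, on some class of uniformly bounded densities. Then $\tilde f$ attains $((\tau+\kappa)/N)^{\beta}$ on that class for large $N$. The Besov rates of \cite{La} correspond to $\beta=2\alpha/(2\alpha+1)$. The class could equally be anisotropic, shape constrained, or made of mixtures.

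\begin{rem}
These are statements about attainable risk: computing $\hat F$ takes exponential time. We also do not know whether the transfer holds for every metric loss, in particular for the supremum norm on an arbitrary model.
\end{rem}

\section{Estimation of the transition density}

Suppose that $P$ has a density $\pi$, and let $g(x,y)=f(x)\pi(x,y)$. The disjoint pairs $(X_{2t-1},X_{2t})$ form a Markov chain with stationary density $g$.

\begin{cor}\label{trans}
Consider a real-valued chain as in Proposition \ref{chains}(b) or (c), with $\pi\in L^2([0,1]^2)$, and let $a>0$. There is a constant $C$, depending only on $a$ and the chain, with the following property. Let $\varphi$ be any estimator with values in the ball of radius $\Delta$ of $L^2([0,1]^2)$, based on $n$ independent pairs of density $g$. If $N\ge Cn$, the construction yields an estimator $\tilde\pi$ with
\[
\E\|\tilde\pi-\pi\|^2\le2\,\E\|\varphi-\pi\|^2+C\Delta^2n^{-a}.
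\]
\end{cor}

Thus every conditional density estimator for independent pairs gives a transition density estimator with the same polynomial rate. If that rate does not involve the smoothness of $f$, neither does the rate of $\tilde\pi$, in contrast with the quotient estimator of \cite{La}.

\section{Optimality}

Let $\mathcal M$ be any set of laws on $E$, and let $\theta:\mathcal M\to H$ be bounded by $\Delta$. Write $\mathcal R_n$ for the minimax quadratic risk from $n$ independent observations. Write $\mathcal R_{N,t}$ for the minimax risk from $N$ observations of a sequence satisfying A1--A3, with $\mu\in\mathcal M$ and $\tau+\kappa\le t$.

\begin{prop}\label{minimax}
For $t\ge r+2$ and $n=\lfloor N/(C_rt)\rfloor\ge1$,
\[
\tfrac12\,\mathcal R_{\lfloor2(r+2)N/t\rfloor+1}\le\mathcal R_{N,t}\le2\,\mathcal R_n+C_r\Delta^2n^{1-r/4}.
\]
\end{prop}

The effective sample size is thus of order $N/t$ in every model. The next result shows that $\kappa$ is needed even when $\tau$ is bounded.

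\begin{prop}\label{kappa}
Let $d,n$ be positive integers with $d^{r-1}\le n$. There are two stationary chains with $\tau\le3$ and $\kappa\le d+1$ such that:
\begin{itemize}
\item their stationary laws can be tested from $3(n+1)$ independent observations, with total error at most $e^{-3}$;
\item every test based on $N$ steps has total error at least $1-1/(n+1)-N/(nd)$.
\end{itemize}
If $2^d\le n$, both chains satisfy a drift inequality $PV\le V/2+2\cdot\1_{\{0\}}$ towards a state $0$, with $V\ge1=V(0)$.
\end{prop}

With $d=\lfloor\log_2n\rfloor$, this shows that geometric ergodicity with fixed constants does not suffice for a general transfer: a logarithm can really be lost. Finally, Theorem \ref{main} cannot be proved by producing a nearly independent sample.

\begin{prop}\label{nosim}
Let $N\le\frac14n\log_2n$. For every randomized map from $\mathbb N^N$ to $\mathbb N^n$, there is a stationary chain on $\mathbb N$ with $P(x,\cdot)\ge\mu/2$ for which the image of $(X_1,\dots,X_N)$ is at total variation distance $1-o(1)$ from $\mu^{\otimes n}$. The $o(1)$, as $n\to\infty$, is uniform over maps.
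\end{prop}

\section{Proofs}

\subsection{Splitting, and proof of Proposition \ref{chains}}

We start with a consequence of A3. If $\E\ell^2\le\tau_0\E\ell$, write $h=(h-\mu(h))+\mu(h)$. The Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{block}
\E\Big(\sum_{j\le\ell}h(\xi_j)\Big)^2\le(\kappa+\tau_0)\,\E\ell\ \mu(h^2).
\end{equation}
This extends to $h\in L^2(\mu)$ by Fatou's lemma. Under A2 we have $\tau\ge1$ and may take $\tau_0=\tau$, by H\"older's inequality for the size-biased law of $\ell$.

In the splitting construction \cite{Nu,MT}, a block ends at time $t$ with conditional probability $w(X_t)$, and the next block starts from $\nu$. Put $Q=P-w\otimes\nu$ and $G=\sum_{j\ge0}Q^j$. Then $\P(\ell\ge j,\ \xi_j\in\cdot)=\nu Q^{j-1}$ and $\mu=\nu G/\E\ell$.

(a) For $h\ge0$, with scalar products in $L^2(\mu)$,
\[
\E\ell\,\langle h,Gh\rangle=\E\sum_{i\le j\le\ell}h(\xi_i)h(\xi_j)\le(\kappa+\tau_0)\,\E\ell\ \mu(h^2).
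\]
For nonnegative $h_1,h_2$ of norm one, $\langle h_1,Gh_2\rangle\le\langle h_1+h_2,G(h_1+h_2)\rangle\le4(\kappa+\tau_0)$. Since $G$ is a nonnegative kernel, $\|G\|\le4(\kappa+\tau_0)$. Hence
\[
\frac{\E\ell^r}{r!}\le\E\binom{\ell+r-1}{r}=\nu G^r1=\E\ell\,\langle1,G^{r-1}1\rangle\le\E\ell\,[4(\kappa+\tau_0)]^{r-1}.
\]
We conclude with $r!\le r^{r-1}$.

(b) Geometric ergodicity gives exponential moments for $\ell$ \cite{Nu,MT}. For a $\rho$-mixing chain, the norms $\|P^j\|_0$ on the centred functions of $L^2(\mu)$ tend to zero, hence decay geometrically. One can then take $\kappa=1+2\sum_{j\ge1}\|P^j\|_0$. A reversible geometrically ergodic chain has $\|P\|_0<1$ \cite{RR}.

(c) Let $u(x,y)$ be a jointly measurable density of $P^t(x,\cdot)\wedge\mu$ with respect to $\mu$. Thus $0\le u\le1$ and $\int u(x,y)\mu(dy)\ge3/4$. Put $v(y)=\int u(z,y)\mu(dz)$. Since $ab\ge a+b-1$ on $[0,1]^2$,
\[
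P^{2t}(x,dy)\ge\Big(\int u(x,z)u(z,y)\mu(dz)\Big)\mu(dy)\ge\big(v(y)-\tfrac14\big)_+\mu(dy).
\]
The last measure has mass at least $1/2$. So $P^{2t}$ can be split with $w\equiv1/2$, and $D$ and $\ell$ are geometric. Moreover $Q1=1/2$ and $\mu Q\le\mu$, which gives $\|Q\|\le2^{-1/2}$. For centred $h$, we obtain $\sigma^2(h)\le2\langle|h|,G|h|\rangle\le7\mu(h^2)$. \qed

\subsection{The thinned blocks}

We now turn to Theorem \ref{main}. Extend the thinning to the infinite sequence. After the initial segment, the nonempty thinned blocks are i.i.d. We call them $B_1,B_2,\dots$, and write a generic one as $B=(\zeta_1,\dots,\zeta_{\ell'})$. The condition on $N$ makes $\rho(\tau+\kappa)$ as small as we wish, in terms of $r$.

\begin{lem}\label{thin}
If $\rho(\tau+\kappa)$ is small enough, there is $\lambda\in[1,2]$ such that, for every bounded measurable $h:E\to H$,
\[
\E\sum_{j\le\ell'}h(\zeta_j)=\lambda\mu(h),\qquad
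\E\Big\|\sum_{j\le\ell'}h(\zeta_j)\Big\|^2\le4\mu(\|h\|^2),\qquad
\E(\ell'-1)^r\le6^{-r}.
\]
\end{lem}

\begin{proof}
The probability $\alpha$ that a block keeps at least one point satisfies
\[
\rho\E\ell\ge\alpha\ge\rho\E\ell-\rho^2\E\ell^2/2\ge\rho\E\ell/2 .
\]
The first claim follows with $\lambda=\rho\E\ell/\alpha$. For real $h$, \eqref{block} bounds the second moment by
\[
\alpha^{-1}\big[\rho+\rho^2(\kappa+\tau)\big]\E\ell\ \mu(h^2)\le4\mu(h^2).
\]
For $H$-valued $h$, sum over an orthonormal basis.

A binomial variable $Y$ of mean $x$ satisfies $\E(Y-1)_+^r\le C_r(x^2+x^r)$. Indeed, $\P(Y\ge j)\le x^j/j!$ settles the case $x\le1$, and $\E Y^r\le C_rx^r$ for $x\ge1$. Therefore $\E(\ell'-1)^r\le2C_r[\rho\tau+(\rho\tau)^{r-1}]$.
\end{proof}

Call $t$ a \emph{true link} if $Z_t$ and $Z_{t+1}$ belong to the same block $B_b$.

\begin{lem}\label{event}
There is an event $\Omega$ with $\P(\Omega^c)\le C_rk^{1-r/4}$ on which at least $4m$ of $X_1,\dots,X_N$ are retained, at most $m$ retained points come from the initial segment, and the set of true links in $[1,4m]$ is admissible.
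\end{lem}

\begin{proof}
By A2, $\P(D>N/16)\le(16\tau/N)^{r-1}\le k^{1-r}$. By Chernoff's bounds, outside an event of probability $2e^{-cm}$, at most $m$ points are retained up to time $N/16$ and at least $4m$ up to time $N$.

The positions occupied by $B_b$ consist of $\ell'_b-1$ true links and one other position. Let $T$ be the first $j$ such that $\sum_{b\le j}[3(\ell'_b-1)-1]=-1$. It is the total progeny of a Galton--Watson tree with offspring variable $\chi=3(\ell'-1)$. Thus $T-1$ is distributed as a sum of $\chi$ independent copies of $T$, and
\[
\|T\|_r\le1+\|\chi\|_r\|T\|_r\le1+\tfrac12\|T\|_r .
\]
Applying this recursion to the tree truncated at successive generations shows that $\|T\|_r\le2$, and then that $\|T-1\|_r\le1$.

The first $T$ blocks contain $\Lambda=(T-1)/3$ true links and occupy $T+\Lambda=4\Lambda+1$ positions. Take these positions as a cell, and repeat with the following blocks. The positions in the initial segment are taken as singleton cells. Every cell satisfies the first condition in \eqref{adm}.

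The successive link counts $\Lambda_i$ are i.i.d., with $\|\Lambda_i\|_r\le1/3$. The true links in $[1,4m]$ lie in the first $4m$ of the corresponding cells. Now use the standard bound $\P(\sum_{i\le j}(V_i-\E V_i)>\varepsilon j)\le C(q,\varepsilon)j^{1-q}$, valid for i.i.d.\ variables with $\E|V_i|^q\le1$ and $q>1$. It follows from the von Bahr--Esseen and Fuk--Nagaev inequalities \cite{Pe}. Since $\E\sum_{i\le4m}\Lambda_i^4\le4m/81<m/20$, taking $q=r/4$ gives
\[
\P\Big(\sum_{i\le4m}\Lambda_i^4>m/10\Big)\le C_rm^{1-r/4}.\qedhere
\]
\end{proof}

\begin{lem}\label{union}
Let $J,J'$ be admissible, and let $l_1,l_2,\dots$ be the lengths of the maximal runs of consecutive integers in $J\cup J'$. Then $\sum_il_i^4\le8^4m/5$.
\end{lem}

\begin{proof}
In a run of length $l$, one of the two sets, say $J$, has at least $l/2$ elements. The cells of $J$ contained in the run account for at most $l/4$ of them. At most two other cells meet the run. So one of these cells contains at least $l/8$ elements of $J$ lying in the run. Charge the run to that cell. The runs are disjoint, so those charged to a cell $I$ of $J$ satisfy $\sum(l/8)^4\le|J\cap I|^4$. Sum over the cells of $J$ and of $J'$.
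\end{proof}

\subsection{A contraction inequality}

Fix $M\ge m/2$ consecutive blocks, with deterministic indices, and relabel them $B_1,\dots,B_M$. Add to $E$ a symbol $\partial$, meaning that no point is selected. Let $W,W_1,\dots,W_M$ be i.i.d.\ with law $(1-p\lambda)\delta_\partial+p\lambda\mu$, independent of the blocks.

For bounded $h:E\cup\{\partial\}\to H$, define two functions of a block:
\[
Lh(B)=p\sum_{j\le\ell'}[h(\zeta_j)-h(\partial)],\qquad Kh(B)=h(\partial)+Lh(B).
\]
Let $\psi(w_1,\dots,w_M)=\bar\varphi\big((w_b)_{w_b\ne\partial}\big)-F$ and $V=\E\|\psi(W_1,\dots,W_M)\|^2$.

The number of $W_b$ different from $\partial$ is binomial, with mean at least $pm/2=2^{13}k$. It is smaller than $2^{12}k$ with probability at most $e^{-1024k}$. On $j\ge n$ independent points, a $U$-statistic with kernel $\varphi$ has variance at most $(n/j)\Var\,\varphi$. This is \cite[Theorem 5.2]{Ho}, applied to each coordinate of the symmetrized kernel. Hence
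\begin{equation}\label{V}
V\le V_*:=2^{-12}\frac nk\Var\,\varphi+\Delta^2e^{-1024k}.
\end{equation}

For $U\subset\{1,\dots,M\}$, apply to $\psi$ the operator $L$ in the coordinates $b\in U$ and the operator $K$ in the others. Let $\Psi_U$ be the value of the result at $(B_1,\dots,B_M)$.

\begin{lem}\label{contr}
For $|U|=u$, we have $\E\|\Psi_U\|^2\le(16p)^uV/\binom Mu$.
\end{lem}

\begin{proof}
Consider first one coordinate. Put $\bar h=h-h(\partial)$ and $v=\mu(\|\bar h\|^2)$. Then
\[
\Var\,h(W)=p\lambda v-(p\lambda)^2\|\mu(\bar h)\|^2\ge pv/2 .
\]
By Lemma \ref{thin}, $\E Kh(B)=\E h(W)$ and $\E\|Lh(B)\|^2\le4p^2v\le8p\,\Var\,h(W)$. Since $Kh-Lh$ is constant,
\[
\E\|Kh(B)\|^2+\frac{\E\|Lh(B)\|^2}{16p}\le\|\E h(W)\|^2+\Big(8p+\frac12\Big)\Var\,h(W)\le\E\|h(W)\|^2 .
\]
Apply this inequality to each coordinate in turn, conditionally on the others. We obtain
\[
\sum_U(16p)^{-|U|}\,\E\|\Psi_U\|^2\le V .
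\]
The function $\psi$ is symmetric and the blocks are i.i.d., so $\E\|\Psi_U\|^2$ depends only on $|U|$.
\end{proof}

\subsection{Merging blocks}

Let $\mathcal G$ be a partition of $\{1,\dots,M\}$ into intervals, called groups. Merge the blocks in each group, and let $\Phi(\mathcal G)$ be the corresponding signed average \eqref{Phi}. Call $\mathcal G$ \emph{light} if
\[
\sum_{g\in\mathcal G:\,|g|\ge2}|g|^4\le\Gamma M,\qquad\Gamma=2^{15}.
\]
Write $\Phi^0$ for the average obtained without merging. The following lemma is the heart of the proof. It controls all light partitions at once, including those chosen after seeing the data.

\begin{lem}\label{merge}
$\E\|\Phi^0-F\|^2\le V$, and $\displaystyle\E\max_{\mathcal G\ \mathrm{light}}\|\Phi(\mathcal G)-\Phi^0\|^2\le V$.
\end{lem}

\begin{proof}
\emph{First step: an expansion.} Attach a formal variable $z_t$ to each position. Consider the linear map that sends the monomial $\prod_{t\in S}z_t$ to $\bar\varphi((Z_t)_{t\in S})-F$. Put $y_b=p\sum_t(z_t-1)$, where $t$ runs over the positions of $B_b$. Then $\Phi(\mathcal G)-F$ is the image of $\prod_{g}(1+\sum_{b\in g}y_b)$, and $\Psi_U$ is the image of $\prod_{b\in U}y_b\prod_{b\notin U}(1+y_b)$. In particular $\Phi^0-F=\Psi_\emptyset$, and the first claim follows from Lemma \ref{contr}.

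The polynomial $a(x)=\prod_{b\in g}(1+y_b-xy_b)$ satisfies $a(1)-a'(1)=1+\sum_{b\in g}y_b$. Expanding it in powers of $x$ gives
\[
1+\sum_{b\in g}y_b=\sum_{A\subset g}(-1)^{|A|}(1-|A|)\prod_{b\in A}y_b\prod_{b\in g\setminus A}(1+y_b).
\]
Consequently
\begin{equation}\label{exp}
\Phi(\mathcal G)-\Phi^0=\sum_{U\ne\emptyset}c(U)\Psi_U,\qquad c(U)=\prod_{g\in\mathcal G}(-1)^{|U\cap g|}(1-|U\cap g|).
\end{equation}
We have $c(U)^2\le2^{|U|}$. Crucially, $c(U)=0$ whenever $U$ meets some group in exactly one point.

\emph{Second step: a majorant that does not depend on $\mathcal G$.} A \emph{pattern} is a family $\mathcal A=(A_1,\dots,A_s)$, $s\ge1$, of subsets of $\{1,\dots,M\}$ with $|A_i|\ge2$ and $\max A_i<\min A_{i+1}$. Write
\[
v_i=|A_i|-2,\quad v=\sum_iv_i,\quad u=2s+v,\quad d_i=\max A_i-\min A_i,\quad U(\mathcal A)=\bigcup_iA_i,
\]
and define
\[
\omega(\mathcal A)=\binom Ms^{-1}\prod_{i=1}^s\Big[d_i(d_i+1)\binom{d_i-1}{v_i}\Big]^{-1}.
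\]
For given $u$, there are at most $2^u$ choices of $(s,v_1,\dots,v_s)$. For each choice, the weights $\omega(\mathcal A)$ sum to at most one. Indeed, a pattern is determined by its $s$ minima, its diameters $d_i$ and its interior points, and $\sum_{d\ge1}1/(d(d+1))=1$.

Put $\gamma=2^{-21}$ and
\[
\Xi^2=\sum_{\mathcal A}\gamma^{-u}\binom Mu\,\omega(\mathcal A)\,\|\Psi_{U(\mathcal A)}\|^2 .
\]
By Lemma \ref{contr}, $\E\Xi^2\le V\sum_{u\ge2}(32p/\gamma)^u=V\sum_{u\ge2}2^{-u}\le V$.

If $c(U)\ne0$, the nonempty sets $U\cap g$ form a pattern whose members lie in distinct groups. Applying the Cauchy--Schwarz inequality to \eqref{exp} yields
\[
\|\Phi(\mathcal G)-\Phi^0\|^2\le\Xi^2\,\Sigma,\qquad
\Sigma=\sum_{\mathcal A}\frac{(2\gamma)^u}{\binom Mu\omega(\mathcal A)},
\]
where the sum is over those patterns. It remains to prove that $\Sigma\le1$ for light $\mathcal G$.

\emph{Third step: counting.} We have $\binom Mu\ge(M/u)^u\ge M^u/(e^uu!)$ and $u!\le3^u\,s!\,s!\,v!$. Therefore
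\[
\binom Ms\Big/\binom Mu\le(3e)^u\,\frac{s!\,v!}{M^{s+v}} .
\]
Fix a group $g$ and a value of $v_i$. A set $A_i\subset g$ has at most $|g|^2$ possible pairs of endpoints, and then $\binom{d_i-1}{v_i}$ possible interiors. Also $d_i(d_i+1)\le|g|^2$. Hence
\[
\sum_{A_i\subset g,\ |A_i|=v_i+2}d_i(d_i+1)\binom{d_i-1}{v_i}\le|g|^4\Big(\frac{|g|^{v_i}}{v_i!}\Big)^2\le|g|^4\,\frac{|g|^{2v_i}}{v_i!}.
\]
For distinct groups $g_1,\dots,g_s$ of size at least two, the multinomial formula gives
\[
v!\sum_{v_1+\dots+v_s=v}\ \prod_i\frac{|g_i|^{2v_i}}{v_i!}=\Big(\sum_i|g_i|^2\Big)^v\le(\Gamma M)^v .
\]
Summing over sets of $s$ such groups, we also have $s!\sum\prod_i|g_i|^4\le(\Gamma M)^s$. The powers of $M$ cancel. Since $6e\gamma\Gamma\le1/2$,
\[
\Sigma\le\sum_{s\ge1,\,v\ge0}(6e\gamma)^{2s+v}\,\Gamma^{s+v}\le\sum_{s\ge1,\,v\ge0}2^{-2s-v}=\frac23 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

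For $1\le i<j\le4m$ with $j-i\ge m/2$, apply Lemma \ref{merge} to $B_{i+1},\dots,B_j$, and put
\[
\mathcal E_{ij}=\|\Phi^0-F\|+2\max_{\mathcal G\ \mathrm{light}}\|\Phi(\mathcal G)-\Phi^0\|,\qquad
\mathcal E^2=m^{-2}\sum_{i,j}\mathcal E_{ij}^2 .
\]
Then $\E\mathcal E_{ij}^2\le9V_*$. There are at most $8m^2$ pairs, so $\E\mathcal E^2\le72V_*$. This bound involves no conditioning on the block lengths. We now argue deterministically on the event $\Omega$ of Lemma \ref{event}.

Call a window $(t_0,t_1]$ \emph{good} if neither $t_0$ nor $t_1$ is a true link. By \eqref{adm}, there are at most $m/10$ true links in $[1,4m]$. So at least $0.9m^2$ windows are good. A good window consists of whole blocks $B_{i+1},\dots,B_j$, with $M=j-i\ge0.9m$. Distinct good windows give distinct pairs $(i,j)$.

Fix a good window, and let $J_0$ be its set of true links. This set is admissible, and $\Phi_{J_0}=\Phi^0$. For any admissible $J$, the links $J_0\cup J$ merge the blocks into groups. A group $g$ with $|g|\ge2$ corresponds to a run of at least $|g|-1\ge|g|/2$ links. By Lemma \ref{union},
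\[
\sum_{|g|\ge2}|g|^4\le16^4m/5\le\Gamma M,
\]
so the partition is light. Hence $\|\Phi_{J_0}-F\|+2R(J_0)\le\mathcal E_{ij}$. The definition of $\hat J$ gives
\[
\|\Phi_{\hat J}-\Phi_{J_0}\|\le\|\Phi_{\hat J}-\Phi_{\hat J\cup J_0}\|+\|\Phi_{\hat J\cup J_0}-\Phi_{J_0}\|\le R(\hat J)+R(J_0)\le2R(J_0).
\]
Thus $\|\Phi_{\hat J}-F\|\le\mathcal E_{ij}$.

At most $m^2/4$ good windows can have an error larger than $2\mathcal E$. So more than half of all the window estimates lie within $2\mathcal E$ of $F$. The ball chosen in the fourth step therefore has radius at most $4\mathcal E$, and it contains one of these estimates. Its centre is within $6\mathcal E$ of $F$.

Projection does not increase the error, and makes it at most $2\Delta$ on $\Omega^c$. Averaging over the thinning does not increase the risk. Therefore
\[
\E\|\hat F-F\|^2\le36\cdot72\,V_*+4\Delta^2\,\P(\Omega^c).
\]
Since $36\cdot72<2^{12}$, the first assertion follows from \eqref{V} and Lemma \ref{event}. For \eqref{transfer}, use $\|\hat F-\theta\|^2\le2\|\hat F-F\|^2+2\|F-\theta\|^2$ and $\E\|\varphi-\theta\|^2=\Var\,\varphi+\|F-\theta\|^2$. \qed

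\subsection{Proof of Corollary \ref{Lq}}

Fix $x$, and put $\theta=f(x)$ and $\varepsilon=C_rn^{1-r/4}$. For $z\in[-\Delta,\Delta]$, apply Theorem \ref{main} with $k=n$ to the statistic $\1_{\{\varphi(x)>z\}}$, whose mean is $F_z=\P(\varphi(x)>z)$. Let $T_z=\1_{\{\hat F_z>1/2\}}$. Then
\[
\E T_z\le4\E\hat F_z^2\le8\big[F_z(1-F_z)+\varepsilon+F_z^2\big]=8(F_z+\varepsilon).
\]
In the same way, $\E(1-T_z)\le8(1-F_z+\varepsilon)$.

Define $\hat f(x)=-\Delta+\int_{-\Delta}^\Delta T_z\,dz$. This is jointly measurable, because $\hat F_z$ is obtained by finitely many measurable operations. We have $(\hat f(x)-\theta)_+\le\int_\theta^\Delta T_z\,dz$. Since $0\le T_z\le1$ and $(z-\theta)^{q-1}$ is nondecreasing in $z\ge\theta$,
\[
(\hat f(x)-\theta)_+^q\le\int_\theta^\Delta q(z-\theta)^{q-1}T_z\,dz .
\]
The expectation of the right side is at most $8\E(\varphi(x)-\theta)_+^q+8\varepsilon(\Delta-\theta)^q$. Treat the negative part symmetrically, and integrate in $x$. \qed

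\subsection{Proof of Theorem \ref{adapt}}

Let $T$ be the first time $t\ge N'$ at which the initial segment or a block of the original sequence ends. The later blocks are i.i.d., and independent of $T$ and of the basis $(e_i)$.

Let $\beta$ be the number of successive i.i.d.\ blocks needed to reach total length $N$. Lorden's inequality \cite{Lo} bounds the mean overshoot by $\E\ell^2/\E\ell$. With Wald's identity, this gives $\E\beta\,\E\ell\le N+\tau\le2N$. If $T>2N'$, then either $D>N'$ or a block starting by time $N'$ is longer than $N'$. Hence
\[
\P(T>2N')\le\P(D>N')+\E\beta\ \P(\ell>N')\le C_r(\tau/N)^{r-1}\le C_rn^{1-r}.
\]

Condition on the sequence up to $T$ and on $T$, and suppose that $T\le2N'$. Put $h=e_i-\mu(e_i)$, so that $\mu(h^2)\le\|f\|_\infty$. Let $S_b$ and $S_b'$ be the sums of $h$ and of $|h|$ over the $b$th block after $T$. With $\beta$ now counted from $T$,
\[
\Big|\sum_{2N'<t\le3N'}h(X_t)\Big|\le2\max_{j\le\beta}\Big|\sum_{b\le j}S_b\Big|+2\Big(\sum_{b\le\beta}S_b'^2\Big)^{1/2}.
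\]
By Doob's inequality, Wald's identities and \eqref{block}, the second moment of the right side is at most $CN(\tau+\kappa)\|f\|_\infty$.

The span has dimension at most $\log_2N$. The squared distance from $f$ to the span is at most the loss of the candidate built from $\varphi_n$. Pythagoras' theorem and \eqref{transfer} now bound the risk on $\{T\le2N'\}$. On the complement, the loss is at most $4\Delta^2$. \qed

\subsection{Proof of Corollary \ref{trans}}

The chain of pairs moves from $(x,y)$ according to $P(y,dx')P(x',dy')$. In case (b), this kernel is minorized by $w(y)\nu(dx')P(x',dy')$. The chain of pairs inherits geometric ergodicity and $\rho$-mixing. In case (c), it inherits uniform ergodicity. Apply Proposition \ref{chains} to it, and then \eqref{transfer} with $\theta=\pi$ and an integer $r\ge4(a+1)$. \qed

\subsection{Proof of Proposition \ref{minimax}}

The upper bound follows from \eqref{transfer}. For the lower bound, put $d=t/(r+2)\ge1$. Consider the stationary chain that draws a fresh value from $\mu$ with probability $1/d$, and otherwise stays in place. Its blocks have geometric length with mean $d$, so $\tau\le rd$ and $\kappa\le2d$.

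With probability at least $1/2$, its first $N$ terms use at most $n'=\lfloor2N/d\rfloor+1$ draws. This event does not depend on the values drawn. Conditionally on it, the trajectory can be simulated from $n'$ independent observations. Any estimator for the chain thus gives a randomized estimator from $n'$ independent observations, with at most twice the risk. Averaging removes the randomization. \qed

\subsection{Proof of Proposition \ref{kappa}}

On $\{0,\dots,d\}$, let the chain move from $j\ge1$ to $j-1$. From $0$, it moves to $d$ with probability $\delta$ and otherwise stays. Take $\delta=0$ for the first chain and $\delta=1/(nd)$ for the second. Blocks end at the visits to $0$, and have length $1$ or $d+1$. Hence $\E\ell^r\le1+2^r\le3^{r-1}$, and $\kappa\le d+1$ by the Cauchy--Schwarz inequality.

The stationary mass of $\{1,\dots,d\}$ is $0$ for the first chain and $1/(n+1)$ for the second. Rejecting the first when a nonzero value appears gives the test for independent observations. The first chain is identically zero. The second is zero throughout $N$ steps with probability at least $1-1/(n+1)-N\delta$, which gives the lower bound. For the drift inequality, take $V(j)=2^j$ and note that $PV(0)\le1+\delta2^d\le2$. \qed

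\subsection{Proof of Proposition \ref{nosim}}

Let $A$ and $A'>A^2+N$ be large integers. Define a stationary chain $(U_t,V_t)$ on $\{1,\dots,A\}^2$ as follows. The coordinate $V_t$ is redrawn uniformly at every step. The coordinate $U_t$ is redrawn uniformly with probability $1/2$, and is otherwise kept. Let $\iota$ be a uniformly random injection of $\{1,\dots,A\}^2$ into $\{1,\dots,A'\}$, and put $X_t=\iota(U_t,V_t)$. Given $\iota$, this is a chain whose stationary law $\mu$ is uniform on the image of $\iota$. Setting $P(x,\cdot)=\mu$ off the image, we have $P(x,\cdot)\ge\mu/2$ for all $x$.

Let $\mathcal S_\iota$ be the set of $n$-tuples in the image whose $U$-coordinates are distinct. Then $\mu^{\otimes n}(\mathcal S_\iota)\ge1-n^2/A$. We bound the probability that the output lies in $\mathcal S_\iota$, averaged over $\iota$.

The $V_t$ are distinct except with probability $N^2/A$. When they are distinct, the observations are uniformly distributed distinct labels, independent of $(U_t)$. The output then contains an unobserved label from the image with probability at most $nA^2/(A'-N)$. Otherwise, to lie in $\mathcal S_\iota$, it must consist of observations at $n$ distinct times, chosen independently of $(U_t)$.

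At least $(n-1)/2$ of the gaps between these times have length at most $2N/(n-1)$. Independently for each such gap, $U$ is never redrawn in it with probability at least $2^{-2N/(n-1)}\ge n^{-1/2-o(1)}$. So the $U$-coordinates are distinct with probability at most $\exp(-n^{1/2-o(1)})$. Choose $A$, and then $A'$, large enough. The averaged probability is $o(1)$, and some injection $\iota$ gives the required chain. \qed

\end{document}
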